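\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tmin}{\tau_{\min}}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{Sparse recurrence and adaptedness\\ for dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baladi and Demers constructed the measure of maximal entropy of a finite horizon dispersing billiard, and proved that it is adapted, under a ``sparse recurrence'' condition: the topological entropy must exceed $\log 2$ times the maximal frequency of nearly grazing collisions. Whether every table satisfies this condition has remained open. We construct tables that violate it. Their entropy stays below a fixed number less than $\log 2$, while the proportion of grazing collisions along one periodic orbit tends to one. We then show, for all tables, that half of the Baladi--Demers threshold suffices for adaptedness. This criterion applies to our examples.
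\end{abstract}

\section{Introduction}
\label{sec:intro}

The billiard on a torus with convex obstacles, proved ergodic by Sinai \cite{Sinai}, is the basic mechanical example of a hyperbolic system with singularities. Its collision map $T\colon M\to M$ is discontinuous at grazing trajectories and has unbounded derivative near them. For the smooth invariant measure these difficulties are well understood \cite{Young,CM}, in large part because that measure gives little weight to nearly grazing collisions.

For the measure of maximal entropy (MME), no such estimate is available in advance. Baladi and Demers \cite{BD} defined the topological entropy $h_*$ of a finite horizon table and compared it with the quantity
\begin{equation}\label{eq:s}
s_*=\inf_{n_0\ge1,\ \vf_0<\pi/2}s_0(n_0,\vf_0),
\end{equation}
where $s_0(n_0,\vf_0)$ is the largest proportion, among $n_0$ consecutive collisions of an orbit, of those whose angle with the normal exceeds $\vf_0$. Finite horizon gives $s_*<1$. Under the \emph{sparse recurrence condition}
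\begin{equation}\label{eq:sparse}
h_*>s_*\log2,
\end{equation}
they proved that there is a unique MME $\mu_*$, that it is Bernoulli, and that it is \emph{adapted}: $\log d(\cdot,\cS)\in L^1(\mu_*)$, where $\cS$ is the singular set of $T^{\pm1}$. Adaptedness gives access to Pesin theory and to the coding of Lima and Matheus \cite{LM}. Without assuming \eqref{eq:sparse}, Lima, Obata and Poletti \cite{LOP} showed that there is at most one adapted MME, Carrand \cite{Ca} proved that an MME exists, and Climenhaga and Day \cite{CD} proved existence and uniqueness. These works do not show that $\mu_*$ is adapted.

We address two questions that arise from this. The first is whether \eqref{eq:sparse} can fail at all. It holds under bounded complexity \cite{DK}, and it holds for generic tables, where $s_*=0$ \cite{Ca} (see also \cite{FL}). Demers and Liverani \cite[Section~8]{DL} ask whether it holds for every finite horizon table, and the construction of a counterexample is recorded as an open problem in \cite[Section~1.5]{CD}. We give such a construction.

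\begin{theorem}\label{thm:example}
There is a constant $\bar h<\log2$ with the following property. For every $s<1$ there is a finite horizon dispersing billiard on $\R^2/\Z^2$, with disjoint $C^\infty$ scatterers of positive curvature, such that
\[
\tfrac12\log2<h_*\le\bar h\qquad\text{and}\qquad s_*\ge s .
\]
In particular, the sparse recurrence condition fails when $s\ge\bar h/\log2$.
\end{theorem}

The bound on $s_*$ does not depend on counting exact tangencies as collisions. It remains true if only orbits with no tangency are allowed in \eqref{eq:s}.

The second question, raised in the same two places, is whether a failure of \eqref{eq:sparse} makes the MME nonadapted. Let $N_\ve(\cS)$ be the $\ve$--neighborhood of $\cS$. Assuming \eqref{eq:sparse}, it is shown in \cite{BD} that $\mu_*(N_\ve(\cS))\le C|\log\ve|^{-\gamma}$ whenever $\gamma s_*\log2<h_*$. Condition \eqref{eq:sparse} is exactly what permits $\gamma>1$. We remove the assumption and double the exponent.

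\begin{theorem}\label{thm:adapted}
For every finite horizon dispersing billiard and every $\gamma>0$ with $\gamma s_*\log2<2h_*$, there is $C>0$ such that
\begin{equation}\label{eq:nbhd}
\mu_*(N_\ve(\cS))\le C|\log\ve|^{-\gamma}\qquad\text{for all }0<\ve<\tfrac12 .
\end{equation}
Hence $\mu_*$ is adapted whenever $h_*>\frac12s_*\log2$. In particular, the tables of Theorem~\ref{thm:example} have an adapted MME.
\end{theorem}

Both proofs start from an idea of Climenhaga, Demers, Lima and Zhang \cite{CDLZ}, who used a grazing periodic orbit to build nonadapted measures of positive entropy. A nearby orbit that really hits the grazed scatterer has its distance to the periodic orbit squared at each passage on the way in, and the process is reversed on the way out. Its closest approach is therefore doubly exponentially small, and occurs in the \emph{middle} of the visit. For Theorem~\ref{thm:example} we build a periodic orbit on which almost every collision is grazing and is really made by nearby orbits. For Theorem~\ref{thm:adapted} we prove a converse to the midpoint estimate: a very close approach to $\cS$ is costly in the past as well as in the future. This is the source of the factor two.

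For Markov interval maps, Krzywo\'n \cite{Kr} found a threshold for adaptedness of the MME in terms of the entropy and the strength of the singularity. In that setting nonadapted MMEs do occur.

\begin{remark}
We do not decide whether some table has a nonadapted MME. By Theorem~\ref{thm:adapted}, such a table would have $h_*<\frac12\log2$. We know of no table with entropy that small.
\end{remark}

\section{Setting}
\label{sec:setting}

A table is given by finitely many disjoint closed convex scatterers in $\R^2/\Z^2$, with $C^3$ boundaries of positive curvature. We always lift the scatterers to the plane. Since similarities do not affect $h_*$ or $s_*$, any square lattice may replace $\Z^2$. As in \cite{BD,CD}, \emph{finite horizon} means that every line meets the interior of a scatterer. Free flights are then bounded above. They are bounded below by the least distance $\tmin>0$ between two scatterers.

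A point of $M$ is written $x=(r,\vf)$, where $r$ is arclength and $\vf\in[-\frac\pi2,\frac\pi2]$ is the angle of the outgoing velocity with the normal. Put $\cS_0=\{|\vf|=\frac\pi2\}$, $\cS_{\pm n}=\bigcup_{i=0}^nT^{\mp i}\cS_0$ and $\cS=\cS_1\cup\cS_{-1}$. The entropy $h_*$ is the exponential growth rate of the number of components of $M\setminus\cS_n$. A point is \emph{regular} if its orbit avoids $\cS_0$, and \emph{$\theta$--grazing} if $\cos\vf<\theta$. The involution $\iota(r,\vf)=(r,-\vf)$ conjugates $T$ to $T^{-1}$.

The \emph{itinerary} of an orbit is the sequence of lifted scatterers that it hits, up to a lattice translation. Let $\cP$ be the finite partition of $M$ into maximal connected sets on which $T$ and $T^{-1}$ are continuous. The \emph{code} of $x$ on an interval of integers lists the elements of $\cP$ containing $T^ix$, for $i$ in that interval. For a regular point, the code on $[0,k)$ determines the itinerary on $[0,k]$. We use two known results.

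\begin{enumerate}[(A)]
\item There is a unique MME $\mu_*$, and its entropy is $h_*$. For some $C_1$ and all $n$, there are at most $C_1e^{nh_*}$ codes of length $n$, and the set of points with a given code of length $n$ has $\mu_*$--measure at most $C_1e^{-nh_*}$. See \cite[Sections~1, 2 and 4]{CD}, together with \cite[Theorem~2.3]{BD}.
\item The number of curves of $\cS_n$ through one point grows at most linearly in $n$ (Bunimovich; see \cite{Ch} and \cite[Section~5]{BD}). By compactness, there are therefore $C_2$ and $\delta_n>0$ such that the regular points of any set of diameter at most $\delta_n$ have at most $C_2n$ codes on $[0,n)$, and at most $C_2n$ codes on $(-n,0]$.
\end{enumerate}

By uniqueness, $\mu_*$ is $\iota$--invariant. It has no atoms, and only countably many orbits have two tangencies, so Poincar\'e recurrence shows that $\mu_*$--almost every point is regular.

The next lemma is a finite difference version of the classical monotonicity of the form $dq\cdot dv$. We write $q_i$, $v_i$, $\bn_i$ and $\tau_i$ for the position, outgoing velocity, outer normal and subsequent flight length at the $i$th collision. Primes refer to a second orbit, and $\Delta q_i=q_i-q_i'$, $\Delta v_i=v_i-v_i'$.

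\begin{lemma}\label{lem:form}
For two orbit segments that hit the same scatterers in the same order, put $F_i^-=\langle\Delta q_i,\Delta v_{i-1}\rangle$ and $F_i^+=\langle\Delta q_i,\Delta v_i\rangle$. Then
\begin{equation}\label{eq:form}
F_i^+\ge F_i^-,\qquad F_{i+1}^-=F_i^++\tfrac12(\tau_i+\tau_i')|\Delta v_i|^2 .
\end{equation}
Consequently $\sum_i|\Delta v_i|^2$ is bounded by a constant depending only on the table, and a regular orbit is determined by its bi-infinite itinerary.
\end{lemma}

\begin{proof}
Since $v_i-v_{i-1}=2\cos\vf_i\,\bn_i$, convexity gives
\[
F_i^+-F_i^-=2\cos\vf_i\langle q_i-q_i',\bn_i\rangle+2\cos\vf_i'\langle q_i'-q_i,\bn_i'\rangle\ge0 .
\]
The second relation follows by expanding $\langle\tau_iv_i-\tau_i'v_i',v_i-v_i'\rangle$. The $F_i^\pm$ are bounded, and hence so is the sum. For bi-infinite orbits it follows that $\Delta v_i\to0$, and so $F_i^\pm\to0$, as $i\to\pm\infty$. By monotonicity all $F_i^\pm$ vanish, and then so do all $\Delta v_i$. On a regular orbit the velocities determine the normals, and therefore the positions.
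\end{proof}

\subsection{Strategy of proof}

Since $s_*<1$, a table violating \eqref{eq:sparse} must have $h_*<\log2$. Three scatterers in full view of one another already produce entropy $\log2$, so we pack the scatterers tightly. The steps are as follows.
\begin{enumerate}[1.]
\item Three mutually tangent bodies enclose a cell with entropy less than $\log2$.
\item Rounding the corners of a suitable brick tiling produces a packing whose gaps are all congruent to this cell. One long line of the tiling has bricks staggered along its two sides.
\item Shrink the bricks to disjoint scatterers, preserving a periodic orbit that runs along this line and grazes them alternately on the left and on the right.
\item Make one gap on this line much narrower than the others. Then orbits that travel between cells create little entropy, and Theorem~\ref{thm:example} follows.
\item For any table, show that stretches of an orbit with frequent nearly grazing collisions carry almost no entropy. Applying this on both sides of a close approach to $\cS$ gives Theorem~\ref{thm:adapted}.
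\end{enumerate}

\medskip\noindent
{\bf Notation.} The letters $C$ and $c$ denote positive constants whose values may change. Euclidean coordinates in the plane are $(X,Y)$. The parameters of the construction are chosen in the order $\eta$, $N$, $\ve$, $\delta$.

\section{Construction of the table}
\label{sec:construction}

\subsection{Generalized orbits}

A \emph{packing} is a locally finite family of closed convex bodies with $C^1$ boundaries and disjoint interiors. A point lying in two bodies is a \emph{contact point}. The two bodies have a common tangent there, and no third body contains the point.

A \emph{generalized orbit} is a finite or infinite sequence $(A_i,q_i,v_i)$, where the $A_i$ are bodies with $A_{i+1}\ne A_i$, $q_i\in\partial A_i$ and $|v_i|=1$, such that
\[
q_{i+1}=q_i+\tau_iv_i\ \text{ with }\tau_i\ge0,\qquad
\langle v_i,\bn_i\rangle\ge0,\qquad
v_i-v_{i-1}=2\langle v_i,\bn_i\rangle\bn_i ,
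\]
and no flight $[q_i,q_{i+1}]$ meets the interior of a body. Flights of length zero are allowed, and the notion is invariant under time reversal. When convex bodies converge in the Hausdorff metric to a $C^1$ body, their normals converge too. Hence, if packings converge body by body to a packing, every limit of generalized orbits is a generalized orbit.

Part (b) below is a form of the familiar fact that orbits escape from a dispersing cusp \cite[Chapter~2]{CM}.

\begin{lemma}\label{lem:contact}
\begin{enumerate}[{\rm(a)}]
\item If a flight $[q_i,q_{i+1}]$ contains a contact point $P$, and $v_i$ is not tangent to the bodies at $P$, then $q_j=P$ for all $j$.
\item If a generalized orbit $(A_i,q_i,v_i)_{i\ge0}$ alternates between two discs tangent at $P$, then $q_i=P$ for all $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of the directions $\pm v_i$ leads from $P$ into the interior of a body, so $q_i=q_{i+1}=P$. The adjacent flights then contain $P$. Their velocities are mirror images of $v_i$ in the common tangent, so the argument repeats.

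(b) Take $P$ as the origin and put $g_i=\langle q_i,v_i\rangle$. Since $P\in A_{i+1}$, we have $\langle q_{i+1},\bn_{i+1}\rangle\ge0$, and so $g_{i+1}\ge g_i+\tau_i$. The $g_i$ are bounded, hence $\sum\tau_i<\infty$. Thus $q_i$ converges to a point of both discs, namely $P$. It follows that $g_i\to0$ and $g_i+\tau_i\le g_{i+1}\le0$. Therefore
\[
|q_i|^2-g_i^2=|q_{i+1}|^2-(g_i+\tau_i)^2\le|q_{i+1}|^2-g_{i+1}^2 .
\]
This nonnegative, nondecreasing sequence tends to zero, so it vanishes. If some $q_i\ne P$, then $v_i$ points from $q_i$ to $P$, along a chord of the disc $A_i$. This contradicts $\langle v_i,\bn_i\rangle\ge0$.
\end{proof}

\subsection{The cell}

Take a half-plane $A$, called the \emph{wall}, a point $o\in\partial A$, and a ray from $o$ making a small angle $\eta$ with the outer normal. The ray divides the complement of $A$ into two sectors, with angles $\frac\pi2\pm\eta$. Round the corner of each sector by the circular arc tangent to its sides at distance $\frac14$ from $o$, and call the resulting bodies $B$ and $B'$. The \emph{cell} $D$ is the closed curvilinear triangle enclosed by $A$, $B$ and $B'$. Let $P$ be the point where the two arcs touch.

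\begin{lemma}\label{lem:turn}
There are arbitrarily small $\eta>0$ with the following property. The trajectory that goes from $P$ to $o$ and is reflected there next hits the two arcs alternately $K\ge7$ times, transversally and at distinct interior points, and the last of these hits is perpendicular.
\end{lemma}

\begin{proof}
Choose coordinates with $P=(0,0)$ and $o=(\frac14,0)$, and follow the reflected ray in the complement of the two full discs. Let $q_1,q_2,\dots$ be its collision points and $\alpha_j$ the central angle between $P$ and $q_j$. Let $\beta_j$ be the angle between the incoming velocity at $q_j$ and the tangent direction that leads toward $P$.

The ray leaves $o$ at angle $2\eta$ to the negative $X$--direction, and its line meets the $Y$--axis inside a disc. So $q_1$ is a transversal hit with $X>0$, we have $\beta_1=2\eta+\alpha_1$, and $\alpha_1\to0$ as $\eta\to0$.

Suppose that $\alpha_j$ is small and $\beta_j<\frac\pi2$. The outgoing ray lies between the tangent ray toward $P$ and the normal ray at $q_j$. Both of these enter the interior of the other disc, at points with $X>0$ and central angle at most $C\alpha_j$. By convexity, so does the outgoing ray. It makes the angle $\beta_j+\alpha_j$ with the negative $X$--direction, so
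\[
\beta_{j+1}=\beta_j+\alpha_j+\alpha_{j+1},
\]
and $X(q_{j+1})<X(q_j)$ if $\beta_{j+1}\le\frac\pi2$. Thus $\alpha_j$ remains small, and the construction continues as long as $\beta_j<\frac\pi2$.

By Lemma~\ref{lem:contact}(b), there is a first $K=K(\eta)$ with $\beta_K\ge\frac\pi2$. Since $\beta_K\le2\eta+CK\alpha_1$, we have $K(\eta)\to\infty$ as $\eta\to0$. By transversality, $K$ is constant near any $\eta$ for which $\beta_K>\frac\pi2$. But $K$ is not constant on any interval $(0,\eta_0)$, so each such interval contains an $\eta$ with $\beta_K=\frac\pi2$. For this $\eta$ we have $X(q_1)>\dots>X(q_K)>0$, and the trajectory lies in $D$.
\end{proof}

Fix such an $\eta<\frac1{10}$, small enough also for Section~\ref{sec:lower}. After the perpendicular hit, the trajectory retraces its path to $o$ and then to $P$. We call the $2K+1$ collisions from $o$ back to $o$, both included, a \emph{turn}.

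It is well known that itineraries are lost when three discs are brought close together \cite{Ha}. We need the following version of this fact.

\begin{lemma}\label{lem:cell}
The itineraries of the bi-infinite generalized orbits contained in $D$ form a subshift with entropy $h_D<\log2$.
\end{lemma}

\begin{proof}
This set is closed, by compactness. It lies in the irreducible subshift of finite type on $\{A,B,B'\}$ that forbids immediate repetitions, whose entropy is $\log2$. A proper subshift has smaller entropy \cite[Corollary~4.4.9]{LiM}, so it suffices to exclude one sequence.

Suppose that $A_i$ alternates between $B$ and $B'$ for $i\le0$, and that $A_1=A$. The time reversal of Lemma~\ref{lem:contact}(b) gives $q_0=P$, and part (a) then gives $q_1=o$. So the orbit makes a turn, and $A_3\ne A$.
\end{proof}

\subsection{The packing}

Let $N\ge4$ be even, and put
\[
e_1=(1,0),\quad e_2=(-\sin\eta,\cos\eta),\quad a=N\cos\eta-\sin\eta,\quad b=\cos\eta+N\sin\eta .
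\]
Then $b\ge1$ and $a-b\ge1$. The vectors
\[
Ne_1+be_2=(\cos\eta)(a,b),\qquad-e_1+ae_2=(\cos\eta)(-b,a)
\]
generate a square lattice $\Lambda$. In coordinates relative to $(e_1,e_2)$, the $\Lambda$--translates of $[0,N]\times[0,a]$ and $[N,N+1]\times[0,b]$ tile the plane in the usual Pythagorean pattern. We cut the first box into the strips $[2j,2j+2]\times[0,a]$. The \emph{tiles} are the translates of these strips and of the second box.

A \emph{seam} is a maximal segment in the union of the boundaries of the tiles. In the same coordinates, and modulo $\Lambda$, the seams are:
\begin{enumerate}[$\circ$]
\item the cuts $\{2j\}\times[0,a]$, for $0<j<N/2$, which have no vertex in their interior;
\item the segment $\{N\}\times[0,a+b]$, with two interior vertices $(N,b)$ and $(N,a)$;
\item the \emph{long seam} $\Sigma=[0,N+1]\times\{0\}$.
\end{enumerate}
The tiles with a side on $\Sigma$ are indexed by $0\le k\le N+1$. The side of the $k$th tile is $[k-1,k+1]\cap[0,N+1]$. The tile lies below $\Sigma$ if $k$ is even, and above $\Sigma$ if $k$ is odd.

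Every vertex of the tiling is the end of a seam. It is a corner of two tiles and lies inside a side of a third. Round all corners as in the definition of $D$. This gives a packing $\cB$ with a cell congruent to $D$ at each vertex, and these cells are pairwise disjoint. Let $B_0,\dots,B_{N+1}$ be the rounded tiles along $\Sigma$; see Figure~\ref{fig:packing}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=16mm,y=16mm]
\clip (-0.7,-1.35) rectangle (5.7,1.35);
\foreach \xa/\ya/\xb/\yb in {0/0/2/4,2/0/4/4,4/0/5/1,4/1/6/5,0/-1/1/0,1/-4/3/0,3/-4/5/0,-2/-1/0/3,5/-3/7/1,-1/-5/1/-1}
  {\filldraw[fill=black!15,draw=black,rounded corners=4mm] (\xa,\ya) rectangle (\xb,\yb);}
\draw[very thick] (0,0)--(5,0);
\foreach \xa in {0.5,2,3,4} {\fill (\xa,0) circle (2pt);}
\node[above] at (0.5,0) {\small $p$};
\node[below] at (2,0) {\small $p_2$};
\node[above] at (3,0) {\small $p_3$};
\node[below] at (4,0) {\small $p_4$};
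\node at (0.5,-0.55) {$B_0$}; \node at (1,0.8) {$B_1$};
\node at (2,-0.8) {$B_2$}; \node at (3,0.8) {$B_3$};
\node at (4,-0.8) {$B_4$}; \node at (4.5,0.55) {$B_5$};
\end{tikzpicture}
\caption{The packing $\cB$ near the long seam, drawn for $N=4$ and $\eta=0$. The white regions are the cells.}
\label{fig:packing}
\end{figure}

A particle that runs along a seam makes a turn in the cell at its end, and then runs back. So each seam carries a closed trajectory.

\begin{lemma}\label{lem:types}
Every bi-infinite generalized orbit of $\cB$ satisfies one of the following.
\begin{enumerate}[{\rm(i)}]
\item It is contained in one cell.
\item It alternates between two bodies for all large positive times, or for all large negative times.
\item It runs back and forth along one seam, making infinitely many turns in both time directions.
\end{enumerate}
\end{lemma}

\begin{proof}
A point that is not interior to a body lies in a cell or is a contact point. So an orbit that meets no contact point satisfies (i). An orbit that meets one with a nontangent velocity satisfies (ii), by Lemma~\ref{lem:contact}(a).

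In the remaining case, some flight lies on a seam and its velocity is parallel to that seam. Until the end of the seam is reached, all collisions are tangential and the velocity does not change. If the end is reached after finitely many collisions, the orbit makes a turn and the argument repeats. If not, the points $q_i$ converge. Their limit lies in at most two bodies, which gives (ii). The same reasoning applies in negative time.
\end{proof}

\subsection{The scatterers}

We mark the following boundary points, together with their $\Lambda$--translates:
\begin{enumerate}[$\circ$]
\item the point $p_k=(k,0)$ on $B_k$, for $2\le k\le N$;
\item the point $p=(\frac12,0)$, on both $B_0$ and $B_1$;
\item the collision points of the two turns at the ends of $\Sigma$.
\end{enumerate}
Each flat side carries at most one marked point, and the other marked points are interior to circular arcs. Hence the marked points of any one body have distinct supporting lines.

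Let $\ve>0$. Each $B\in\cB$ contains a convex body $O$, within Hausdorff distance $\ve$ of $B$, which has $C^\infty$ boundary of positive curvature and meets $\partial B$ exactly at the marked points. To see this, take the convex hull of sufficiently many small discs of equal radius, one inscribed at each marked point and the others in the interior of $B$. Because the supporting lines are distinct, this hull meets $\partial B$ only at the marked points, and near each of them it is bounded by a circular arc. The straight pieces of its boundary lie in the interior of $B$. A small modification near these pieces makes the boundary smooth and positively curved.

Making these choices $\Lambda$--periodically gives a packing $\cO_\ve$. We write $O_k\subset B_k$ for its bodies along $\Sigma$. Modulo $\Lambda$, its only contact point is $p$. Finally, push $\partial O_0$ inward near $p$, by a smooth perturbation of $C^2$ size at most $\delta$ that preserves positive curvature and the other marked points. Do the same for the translates of $O_0$. The resulting family $\cO_{\ve,\delta}$ consists of disjoint scatterers.

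\begin{proposition}\label{prop:table}
For small $\ve$ and $\delta$, the table $\cO_{\ve,\delta}$ has finite horizon, with a bound on free flights independent of $\ve$ and $\delta$. The closed trajectory along $\Sigma$ is a periodic orbit of this table. It grazes the scatterers exactly at $p,p_2,\dots,p_N$.
\end{proposition}

\begin{proof}
Suppose that, as $\ve,\delta\to0$, there were arbitrarily long segments missing the interiors of all scatterers. Translating by $\Lambda$ and passing to a limit, we would obtain a line missing the interiors of all bodies of $\cB$. Being unbounded, this line would contain a contact point. It would be tangent there, so it would contain a seam and enter the wall at its end. This is a contradiction.

The remaining claims hold because each scatterer lies in its rounded tile and meets the boundary of that tile only at marked points, where the two have the same tangent.
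\end{proof}

From now on, $\ve$ is so small that the vertical segment of length $\frac18$ leading from $p_k$ into $B_k$ lies, apart from $p_k$, in the interior of $O_k$. We require the same at $p$ for the bodies $O_0$ and $O_1$ of $\cO_\ve$.

In \cite{CDLZ}, the side on which each tangency occurs decides whether nearby orbits hit the grazed scatterer. Here the sides alternate, and this forces nearly all of the hits. A \emph{zigzag word} is a word obtained from $O_2O_3\cdots O_N$ by deleting at most two consecutive letters. There are at most $2N$ such words, each of length at least $N-3$.

\begin{lemma}\label{lem:zigzag}
Let a piece of a regular trajectory of $\cO_{\ve,\delta}$ be the graph of a function $f\colon[\frac32,N+\frac12]\to[-\frac18,\frac18]$. Suppose that each of its collisions is with some $O_k$, $2\le k\le N$, at distance less than $\frac14$ from $p_k$. Then its itinerary, read from left to right, is a zigzag word.
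\end{lemma}

\begin{proof}
The scatterers are hit in increasing order and at most once each, and $(-1)^kf(k)\ge0$ for $2\le k\le N$. Call a hit on $O_k$ \emph{early} if it has $X\le k$, and \emph{late} if it has $X\ge k$.

Suppose that $O_k$ is hit early and $k<N$. By symmetry we may take $k$ even. The next flight starts in $\{Y\le0\}$, and it has positive slope because $f(k)\ge0$ and the hit is transversal. So $Y>0$ on this flight once $X>k$. Since $f(k+1)\le0$, the flight must end with an early hit on $O_{k+1}$. In the same way, a late hit on $O_k$ with $k>2$ is preceded by a late hit on $O_{k-1}$.

Thus, if $O_k$ is hit, then either all later scatterers or all earlier ones are hit. The missed scatterers are therefore consecutive. If three were missed, an affine function would take strictly alternating signs at three points, which is impossible.
\end{proof}

A \emph{passage} is a segment of a regular orbit that goes from the wall at one end of $\Sigma$ to the wall at the other, stays within $\frac18$ of $\Sigma$, and has all of its intermediate collisions with $O_0,\dots,O_{N+1}$. It is \emph{standard} if these collisions, read from left to right, form a possibly empty alternating word in $O_0,O_1$ followed by a zigzag word.

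\begin{lemma}\label{lem:gate}
Fix a small $\ve$ and an integer $m$. If $\delta$ is small enough, every passage of $\cO_{\ve,\delta}$ with at most $m$ collisions is standard.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $\delta\to0$, there are nonstandard passages from left to right that have a common itinerary and converge to a generalized orbit of $\cO_\ve$. The limit crosses the segment $\{\frac12\}\times[-\frac18,\frac18]$, and it can do so only at $p$. By Lemma~\ref{lem:contact}(a), its velocity there is horizontal. Hence it runs along $\Sigma$ with constant velocity.

The seam $\Sigma$ meets $O_0$ and $O_1$ only at $p$, meets $O_k$ only at $p_k$ for $2\le k\le N$, and misses $O_{N+1}$. So, for small $\delta$, the passage is a graph whose collisions are close to these points. By Lemma~\ref{lem:zigzag} it is standard, a contradiction.
\end{proof}

For large $j$, let $\cO^j=\cO_{1/j,\delta}$, where $\delta\le1/j$ is given by Lemma~\ref{lem:gate} with $m=j$. Then $\cO^j\to\cB$ as $j\to\infty$.

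\section{Proof of Theorem \ref{thm:example}}

Fix $\bar h$ with
\[
\max\{h_D,\log\tfrac32\}<\bar h<\log2 .
\]
Neither $\bar h$ nor $K$ depends on $N$. Given $s<1$, choose $N$ so that $N-3\ge s(N+2K+1)$. We show that $\cO^j$ has the required properties for some large $j$.

\subsection{The frequency of grazing collisions}

Fix $n_0$, $\vf_0$ and an integer $L$. The billiard flow is continuous and regular points are dense. So there are regular orbits that follow the periodic orbit of Proposition~\ref{prop:table} as closely as we wish during $L$ runs along $\Sigma$ and the $L$ turns after them. Such an orbit makes at most $L(N+2K+1)$ collisions in that time. By Lemma~\ref{lem:zigzag}, at least $L(N-3)$ of them take place near the points $p_k$ with nearly horizontal velocity, and so have $|\vf|>\vf_0$. Covering the orbit segment by blocks of $n_0$ collisions, we get
\[
L(N-3)\le s_0(n_0,\vf_0)\big(L(N+2K+1)+n_0\big).
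\]
Letting $L\to\infty$ gives $s_0(n_0,\vf_0)\ge s$. Hence $s_*\ge s$, and only regular orbits were used.

\subsection{The upper bound on entropy}

Label each scatterer by its tile, and record an itinerary as the sequence of pairs of consecutive labels modulo $\Lambda$. By Proposition~\ref{prop:table}, one finite alphabet serves for all large $j$. Let $\Omega_j$ be the closure of the set of itineraries of regular orbits of $\cO^j$. By Lemma~\ref{lem:form} this coding is injective on regular points, so (A) gives $h_*(\cO^j)\le\htop(\Omega_j)$.

Pass to a subsequence along which, for each $m$, the set of words of length $m$ in $\Omega_j$ is eventually equal to a fixed set $W_m$. These sets form the language of a subshift $\Omega$. By submultiplicativity,
\[
\limsup_j\htop(\Omega_j)\le\inf_m\tfrac1m\log\#W_m=\htop(\Omega).
\]
It therefore suffices to prove
\begin{equation}\label{eq:omega}
\htop(\Omega)\le\max\{h_D,\log\tfrac32\}.
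\end{equation}

By a diagonal argument, each $\omega\in\Omega$ is the itinerary of a generalized orbit of $\cB$ that is a limit of regular orbits of the tables $\cO^j$. We consider the three types in Lemma~\ref{lem:types}. Sequences of type (i) lie in a finite union of subshifts with entropy at most $h_D$. Sequences of type (ii) are eventually periodic in one direction. By Poincar\'e recurrence, they form a null set for every ergodic measure of positive entropy.

A sequence of type (iii) is a concatenation of \emph{blocks}, each consisting of a turn and the tangential collisions of the following run. Fix a seam and one of its ends. Give a word of length $m$ the weight $z^m$, where $z=\frac23$. The alternating words in two given letters, including the empty word, have total weight $1+2z/(1-z)=5$. There are two cases.
\begin{enumerate}[$\circ$]
\item A seam that is not a translate of $\Sigma$ is divided by its interior vertices into at most three pieces, each bordered by two bodies. The possible runs have total weight at most $5^3$.
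\item A run along $\Sigma$ is a limit of passages with a fixed number of collisions. These passages are standard for large $j$. So the possible runs have total weight at most $5\cdot2Nz^{N-3}\le30$.
\end{enumerate}
Since $K\ge7$, the blocks starting at the given end have total weight at most $125z^{15}<\frac12$. Hence the finite concatenations of blocks have finite total weight, and at most $C(3/2)^m$ of them have length $m$.

A subword of length $m$ of a sequence of type (iii) consists of such a concatenation and at most two incomplete blocks. The number of choices for the incomplete blocks is polynomial in $m$. So the closure of the set of sequences of type (iii) has entropy at most $\log\frac32$.

The variational principle for $\Omega$ now gives \eqref{eq:omega}. Thus $h_*(\cO^j)\le\bar h$ for all large $j$ in the subsequence.

\subsection{The lower bound on entropy}
\label{sec:lower}

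We produce many orbits in one cell by minimizing length, as is customary for open billiards \cite{Mo}. The no-eclipse condition fails here, so we must restrict the collision points to suitable arcs.

First consider the model cell with $\eta=0$. Dilate it by the factor $4$ and reflect it in the wall. The result is the region enclosed by the four unit discs centered at $(\pm1,\pm1)$. From each disc we may move to the opposite disc ($\mathsf D$), or make a \emph{side move} to its horizontal neighbor ($\mathsf H$) or its vertical neighbor ($\mathsf V$). Consider a finite sequence of moves made of the groups
\begin{equation}\label{eq:groups}
\mathsf D,\qquad\mathsf{HD},\qquad\mathsf{VD}.
\end{equation}
No visit to a disc is adjacent to two side moves.

We locate a point on a disc by the angle $\theta$ between its normal and the direction from the center of the disc to the origin. For a visit adjacent to a side move, we count $\theta$ positively toward the corresponding neighbor and require $0\le\theta\le23^\circ$. For any other visit we require $|\theta|\le23^\circ$. Every polygonal path with vertices on these arcs has the following two properties.

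\smallskip
\emph{1. Each chord leaves its two discs transversally and misses the other two.}
A diagonal chord stays within $\sin23^\circ<\sqrt2-1$ of the diagonal, so it misses the other discs. Its angle with the diagonal has tangent at most $\sin23^\circ/(\sqrt2-1)<1$. So this angle is less than $45^\circ$, and the angle with either normal is less than $68^\circ$.

For a side chord $[q,q']$, put $\alpha=45^\circ-\theta$ and $\alpha'=45^\circ-\theta'$. Both lie in $[22^\circ,45^\circ]$. The chord stays at distance at least $1-\sin45^\circ$ from the axis that separates its discs from the other two. Moreover,
\[
\langle q-q',\bn'\rangle=2\cos\alpha'-\cos(\alpha+\alpha')-1\ge2\cos\alpha'-\cos(22^\circ+\alpha')-1 .
\]
The right side is concave on $[22^\circ,45^\circ]$ and exceeds $0.02$ at both endpoints, so it is positive. The same computation applies at $q$.

\smallskip
\emph{2. If an intermediate vertex is an endpoint of its arc, then moving it into the arc decreases the length to first order.}
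Let $\psi_1,\psi_2$ be the directions of the two chords leaving the vertex, measured in the same way as $\theta$. The derivative of the length in $\theta$ is $\sin(\theta-\psi_1)+\sin(\theta-\psi_2)$. By property~1, it has the sign of $2\theta-\psi_1-\psi_2$.

At $\theta=23^\circ$, a diagonal chord has $\psi\le0$ and a side chord has $\psi\le45^\circ$, so the derivative is positive. The endpoint $\theta=-23^\circ$ is symmetric. At the endpoint $\theta=0$, the side chord has $\psi\ge45^\circ$ and the diagonal chord has $\psi>-45^\circ$, so the derivative is negative.

\smallskip
Now fold the picture back, so that each move $\mathsf D$ or $\mathsf V$ includes a transversal collision with the wall. Near one vertex of the tiling, define arcs on the scatterers of $\cO^j$ by the same ranges of normals as in the folded model. Given a sequence of groups \eqref{eq:groups}, minimize the length among polygonal paths that have vertices on the prescribed arcs, and an extra vertex in the wall scatterer for each $\mathsf D$ or $\mathsf V$.

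If $\eta$ is small and $j$ is large, the arcs are close to the model arcs. Each wall vertex minimizes, over a convex set, the sum of the distances to its two neighbors, so it is close to the corresponding point of reflection in the model. Properties 1 and 2 are strict inequalities, and each involves only a bounded number of consecutive vertices ranging over a compact set. They therefore persist, uniformly in the sequence of groups. The required smallness of $\eta$ does not depend on $N$, because the packing within distance $\frac12$ of a vertex does not.

By property 2, the intermediate vertices of a minimizer are interior to their arcs. By property 1, the minimizer is then a billiard trajectory with no tangency. The three groups contribute $2$, $3$ and $4$ collisions respectively. Different sequences of groups with $m$ collisions in total give different itineraries, and hence different components of $M\setminus\cS_m$. Thus $h_*\ge\log\lambda$, where $\lambda>0$ solves
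\[
\lambda^{-2}+\lambda^{-3}+\lambda^{-4}=1 .
\]
At $\lambda=\sqrt2$ the left side equals $\frac34+\frac{\sqrt2}4>1$. So $\lambda>\sqrt2$, and Theorem~\ref{thm:example} is proved.

\section{Proof of Theorem \ref{thm:adapted}}

In this section the table is any finite horizon table, and $h=h_*$. A point can be close to $\cS$ because of a nearly grazing hit or because of a near miss. Accordingly, for $\ve<\tmin/2$, let $E_1(\ve)$ be the set of regular $\ve$--grazing points. Let $E_2(\ve)$ be the set of regular points $x$ such that the flight ending at $x$ passes within $\ve$ of a scatterer other than the two that it joins.

\begin{lemma}\label{lem:close}
\begin{enumerate}[{\rm(a)}]
\item If regular points $x,x'$ lie in the same element of $\cP$, then $d(Tx,Tx')\le Cd(x,x')^{1/2}$. If moreover $Tx$ is not $\theta$--grazing, then $d(Tx,Tx')\le C_\theta\, d(x,x')$.
\item If $k\ge\ve^{-2}$, the points of $E_1(\ve)\cup E_2(\ve)$ with a given code on $[-k,0)$ can be covered by $C$ sets of diameter at most $C\ve^{1/4}$.
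\item For every $G$ there is $C_G$ with the following property. For all $\theta\in(0,1)$, the regular points $x$ such that $x$ and one of $Tx,\dots,T^Gx$ are $\theta$--grazing can be covered by $C_G$ sets of diameter at most $C\theta^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\rho=|\Delta q_0|+|\Delta v_0|$ and $\sigma=\tau_0'-\tau_0$, so that $q_1'-q_1=\sigma v_0+O(\rho)$. By positive curvature, both $\langle q_1-q_1',\bn_1\rangle$ and $\langle q_1'-q_1,\bn_1'\rangle$ are at least $c|\Delta q_1|^2$. They equal $\sigma\cos\vf_1+O(\rho)$ and $-\sigma\cos\vf_1'+O(\rho)$ respectively. Whatever the sign of $\sigma$, we obtain
\begin{equation}\label{eq:root}
c|\Delta q_1|^2+|\sigma|\min\{\cos\vf_1,\cos\vf_1'\}\le C\rho .
\end{equation}
Since $d(Tx,Tx')\le C(|\Delta q_1|+\rho)$, the first bound follows. Now let $\cos\vf_1\ge\theta$. If $\rho\le c\theta^2$, the first bound gives $\cos\vf_1'\ge\theta/2$. Then \eqref{eq:root} gives $|\sigma|\le C\rho/\theta$, which proves the second bound. For $\rho>c\theta^2$ the second bound is trivial.

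For (b) and (c), divide the boundary of each scatterer into short arcs, periodically, and take each arc with both orientations. Say that a pair $(q,v)$ is \emph{$\theta$--tangent} to an oriented arc if, for some point $u$ of the arc with unit tangent $t$, we have $|q-u|\le\theta$ and $|v-t|\le2\theta$. At a $\theta$--grazing collision, both the incoming pair and the outgoing pair have this property.

For two points of one arc, $|\Delta t|$ is comparable to $|\Delta u|$. Also $\langle\Delta u,\Delta t\rangle=O(|\Delta u|^3)$, because $\Delta u$ is parallel to $t+t'$ up to an error $O(|\Delta u|^2)$. Hence, if the arcs are short enough, any two pairs that are $\theta$--tangent to the same oriented arc satisfy
\begin{equation}\label{eq:tangent}
|\Delta q|\le C(|\Delta v|+\theta),\qquad
|\langle\Delta q,\Delta v\rangle|\le\tfrac14\tmin|\Delta v|^2+C\theta .
\end{equation}

(b) The flight ending at $x$ contains a point $\hat q$, at distance at least $\tmin/2$ from its start, such that $(\hat q,v_{-1})$ is $\ve$--tangent to an oriented arc. For $E_1$, take the endpoint of the flight. For $E_2$, take the point nearest to the third scatterer; it is at least $\tmin/2$ from both endpoints, so the flight is parallel to the tangent at the nearest boundary point. Only boundedly many arcs can occur.

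Let $x,x'$ have the given code and the same oriented arc. By Lemma~\ref{lem:form}, some $i\in[-k,0)$ has $|\Delta v_i|\le Ck^{-1/2}\le C\ve$. Thus $F_{-1}^+\ge F_i^+\ge-C\ve$. Computing as in \eqref{eq:form}, we get
\[
\langle\Delta\hat q,\Delta v_{-1}\rangle\ge\tfrac12\tmin|\Delta v_{-1}|^2-C\ve .
\]
Together with \eqref{eq:tangent}, this gives $|\Delta\hat q|+|\Delta v_{-1}|\le C\ve^{1/2}$. The proof of \eqref{eq:root} applies to the rays starting at $\hat q$ and $\hat q'$, and yields $d(x,x')\le C\ve^{1/4}$.

(c) Fix the time $k\le G$ of the second grazing collision, the code on $[0,k)$, and the oriented arcs at times $0$ and $k$. The number of choices depends only on $G$. For two points with the same data, \eqref{eq:form} and \eqref{eq:tangent} give
\[
\tfrac12\tmin\big(|\Delta v_0|^2+|\Delta v_{k-1}|^2\big)\le F_k^--F_0^+
\le\tfrac14\tmin\big(|\Delta v_0|^2+|\Delta v_{k-1}|^2\big)+C\theta .
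\]
So $|\Delta v_0|\le C\theta^{1/2}$, and \eqref{eq:tangent} gives the same bound for $|\Delta q_0|$.
\end{proof}

Part (c) confines closely spaced grazing collisions to a few very small sets. The next lemma turns this into a loss of entropy.

\begin{lemma}\label{lem:many}
For every $s>s_*$ and $\xi>0$ there are $\theta>0$ and $C$ such that, for all $m$ and $g$,
\[
\mu_*\{x:\text{at least $g$ of $x,\dots,T^{m-1}x$ are $\theta$--grazing}\}\le Ce^{\xi m-hg/s}.
\]
\end{lemma}

\begin{proof}
Choose $n_0,\vf_0$ with $s_0(n_0,\vf_0)\le s$, and an integer $G$ with $(1+2h/s)/G\le\xi$. Next choose a multiple $n\ge G$ of $n_0$ so large that
\[
\max\{C_1,\ nC_G(C_2n)^2\}\le\tfrac12e^{n/G}.
\]
Finally choose $\theta\le\cos\vf_0$ so small that the sets in Lemma~\ref{lem:close}(c) have diameter at most $\delta_n$.

Call a block of $n$ consecutive collisions of a regular orbit \emph{crowded} if two of them, at most $G$ steps apart, are $\theta$--grazing. Crowded blocks have at most $nC_G(C_2n)^2$ codes. Indeed, we may choose the time of the first of the two collisions and a small set containing it, and then apply (B) in both time directions.

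Cover $[0,m)$ by $k=\lceil m/n\rceil$ consecutive blocks. Any block has at most $sn$ collisions that are $\theta$--grazing, and a block that is not crowded has at most $2n/G$. So if a regular point of our set has $j$ crowded blocks, then $jn\ge g/s-2kn/(Gs)$. There are at most $2^k$ ways to choose which blocks are crowded. Using (A) on the other blocks, we see that the number of possible codes on $[0,kn)$ is at most
\[
2^k\big(\tfrac12e^{n/G}\big)^k\exp\Big(h\Big(kn-\frac gs+\frac{2kn}{Gs}\Big)\Big)\le e^{hkn}\,e^{\xi kn-hg/s}.
\]
Each code has measure at most $C_1e^{-hkn}$, and $kn\le m+n$.
\end{proof}

We now prove \eqref{eq:nbhd}. Choose $s>s_*$ and then $\xi\in(0,1)$ so that
\begin{equation}\label{eq:choice}
\gamma\log2\le\frac2s\big((1-\xi)h-2\xi\big),
\end{equation}
and let $\theta$ be given by Lemma~\ref{lem:many}. For a large integer $\ell$, put
\[
\ve=\exp(-2^\ell),\qquad m=\lceil2\ell/s\rceil,\qquad g=(1-\xi)\ell .
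\]
Let $E$ be either $E_1(\ve)$ or $E_2(\ve)$. Put $J=\iota$ in the first case and $J=T\iota$ in the second. Then $J$ is an involution that reverses time and preserves both $E$ and $\mu_*$. Let $E^+$ be the set of $x\in E$ for which fewer than $g$ of $Tx,\dots,T^mx$ are $\theta$--grazing, and let $E^-=JE^+$.

A point of $E\setminus(E^+\cup E^-)$ has at least $g$ collisions that are $\theta$--grazing at times in $[1,m]$, and at least $g$ more at times in $[-m-1,-1]$. By Lemma~\ref{lem:many} and invariance,
\begin{equation}\label{eq:both}
\mu_*\big(E\setminus(E^+\cup E^-)\big)\le Ce^{2\xi m-2hg/s}.
\end{equation}

The points of $E^+$ have too few grazing collisions to separate within $m$ steps. To make this precise, put $k=\lceil\ve^{-2}\rceil$ and fix a code on $[-k,0)$. By Lemma~\ref{lem:close}(b), the points of $E^+$ with this code split into at most $C$ sets of diameter at most $C\ve^{1/4}$. Let $W$ be one of these sets. If $x,x'\in W$ have the same code on $[0,i)$, where $i\le m$, then iterating Lemma~\ref{lem:close}(a) gives
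\[
d(T^ix,T^ix')\le C^{m+1}\ve^{2^{-g-2}}=C^{m+1}\exp(-2^{\xi\ell-2}).
\]
Here $C$ depends on $\theta$ but not on $\ell$, so the right side tends to zero as $\ell\to\infty$.

Fix $n$ with $C_2n\le e^{\xi n}$. For large $\ell$ the distance above is at most $\delta_n$. Applying (B) at the times $0,n,2n,\dots$, we find that the points of $W$ have at most $(C_2n)^{\lceil m/n\rceil}\le Ce^{\xi m}$ codes on $[0,m)$. We now sum over the codes on $[-k,0)$ and use both estimates in (A):
\begin{equation}\label{eq:one}
\mu_*(E^-)=\mu_*(E^+)\le C_1e^{kh}\cdot Ce^{\xi m}\cdot C_1e^{-(k+m)h}\le Ce^{\xi m-2h\ell/s}.
\end{equation}
Combining \eqref{eq:choice}, \eqref{eq:both} and \eqref{eq:one}, we obtain
\begin{equation}\label{eq:E}
\mu_*(E_1(\ve))+\mu_*(E_2(\ve))\le C2^{-\gamma\ell}=C|\log\ve|^{-\gamma}.
\end{equation}
By monotonicity in $\ve$, the bound $C|\log\ve|^{-\gamma}$ holds for all small $\ve$, with a larger $C$.

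It remains to pass from these sets to $N_\ve(\cS)$. Let $x$ be a regular point outside
\[
E_1(\ve)\cup T^{-1}E_1(\sqrt\ve)\cup T^{-1}E_2(\ve).
\]
Its flight stays at distance at least $\ve$ from every third scatterer. Since the curvature is bounded and $\cos^2\vf(Tx)\ge\ve$, the prolongation of this flight enters the next scatterer to a depth of at least $c\ve$. Hence, for a smaller constant $c'$, every point within $c'\ve$ of $x$ lies outside $\cS_0$, and its ray first hits that same scatterer, transversally. So $d(x,\cS_1)\ge c'\ve$. Now \eqref{eq:E} and invariance give the required bound for $N_\ve(\cS_1)$. Since $\cS_{-1}=\iota\cS_1$, this proves \eqref{eq:nbhd}.

If $h_*>\frac12s_*\log2$, we may take $\gamma>1$. Then $\int_1^\infty\mu_*(N_{e^{-t}}(\cS))\,dt<\infty$, so $\mu_*$ is adapted. The tables of Theorem~\ref{thm:example} satisfy this condition, because they have $h_*>\frac12\log2$ and $s_*\le1$. The proof of Theorem~\ref{thm:adapted} is complete.

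\end{document}
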